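\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathcal{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\bn{\mathbf{n}}
\newcommand\bm{\mathbf{m}}
\DeclareMathOperator{\dist}{dist}

\title[The fixed point property for set-valued mappings]
{Superreflexivity and the fixed point property for set-valued mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nonexpansive mapping from a nonempty, closed, bounded, convex subset of a
superreflexive Banach space into its nonempty compact subsets has a fixed point.
The same is true for weakly compact convex sets when the dual space has a
weak$^*$ sequentially compact unit ball and the weak$^*$ uniform Kadec-Klee
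property. In the other direction, there is a Banach space with an unconditional
basis and the Radon-Nikod\'ym property which has the weak fixed point property
for single-valued nonexpansive mappings but not for compact-valued ones.
\end{abstract}

\maketitle

How much of the fixed point theory of nonexpansive mappings survives when the
mappings take sets as values is a question almost as old as the theory itself.
Let $C$ be a subset of a real Banach space $X$, and let $K(C)$ be the family of
nonempty compact subsets of $C$ with the Hausdorff metric $H$. A mapping
$T:C\to K(C)$ is \emph{nonexpansive} if $H(Tx,Ty)\le\|x-y\|$ for all $x,y\in C$,
and $x$ is a \emph{fixed point} of $T$ if $x\in Tx$. We say that $X$ has the
\emph{set-valued fixed point property} if every such mapping has a fixed point
whenever $C$ is nonempty, closed, bounded, and convex. If this is required only
for weakly compact convex sets, we speak of the \emph{weak set-valued fixed point
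property}. The values of $T$ are not assumed to be convex.

For single-valued mappings, Garc{\'i}a-Falset, Llorens-Fuster, and
Mazcu{\~n}an-Navarro \cite{GF} obtained the fixed point property in uniformly
nonsquare spaces. Dowling, Randrianantoanina, and Turett \cite{DRT}, working in
the dual space, extended this to $E$-convex spaces. They also derived the weak
fixed point property from the weak$^*$ uniform Kadec-Klee property of the dual,
and they described an attempt to reach all superreflexive spaces. A recent
preprint of OpenAI \cite{OA} settles the single-valued problem for every
reflexive space. The weak fixed point property has since been obtained for spaces
with the Radon-Nikod\'ym property \cite{Ta} (see also \cite[Section 6]{B}) and,
by Barroso \cite{B}, for isomorphs of $c_0$. These arguments begin with a minimal
invariant set and the Goebel-Karlovitz Lemma, a starting point which is not
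available for set-valued mappings.

Much less is known in the set-valued case. After the work of Markin \cite{Ma} in
Hilbert space, fixed point theorems for compact-valued mappings were proved by
Lami Dozo \cite{LD} under Opial's condition and by Lim \cite{Lim} in uniformly
convex spaces. For compact convex values, there are the theorem of Kirk and Massa
\cite{KM} on spaces with compact asymptotic centers and the theorems of
Dom{\'i}nguez Benavides with Lorenzo \cite{DL} and with Gavira \cite{DG1} on
nearly uniformly convex and uniformly smooth spaces. Each of these hypotheses
implies weak normal structure. The underlying question, which goes back to Reich
\cite{R}, is whether a fixed point property for single-valued mappings always
passes to set-valued ones. For surveys, see \cite{DG2, X}.

Theorem \ref{T:super} of this article shows that every superreflexive space has
the set-valued fixed point property. As far as we know, this is new even for
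convex values, and even in uniformly nonsquare spaces or for general renormings
of $\ell^2$. Theorem \ref{T:ukk} is the set-valued form of the Kadec-Klee theorem
of \cite{DRT}. Theorem \ref{T:example} gives a negative answer to Reich's
question for compact values and weakly compact domains, and shows that the
Radon-Nikod\'ym theorem just mentioned has no set-valued form. We do not settle
the set-valued problem for all reflexive spaces.

The proof of Theorem \ref{T:super} uses no invariant sets. Like the proofs in
\cite{DRT}, it turns a mapping without fixed points into a configuration in the
dual ball, in this case a dyadic tree. Two of its devices, composing resolvents
of very different orders and separating approximate fixed points from compact
sets, are also used in \cite{OA}. The tree and the estimates here are different.

We first describe the general set-up. Let $C$ be a nonempty, closed, bounded,
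convex subset of $X$ with diameter $D$, and let $T:C\to K(C)$ be nonexpansive.
The function $d(z)=\dist(z,Tz)$ is continuous on $C$ and vanishes exactly at the
fixed points of $T$. For $n\in\N$ and $a\in C$, put
\[
R_n(a)=\bigl\{z\in C: z\in \tfrac1n a+\bigl(1-\tfrac1n\bigr)Tz\bigr\}.
\]
The next lemma collects known facts about set-valued contractions
\cite{Na, Lim2, SR}. Its short proof is included.

\begin{lemma}\label{L:res}
Let $n\in\N$ and $a,b\in C$.
\begin{enumerate}
\item For each $z\in C$, there is $z'\in R_n(a)$ with
$\|z'-z\|\le\|z-a\|+n\,d(z)$.
\item For each $z\in R_n(b)$, there is $z'\in R_n(a)$ with $\|z'-z\|\le\|a-b\|$.
\item If $z\in R_n(a)$, then $d(z)\le D/n$.
\item If $Q\subset C$ is compact, then $R_n(Q)=\bigcup_{q\in Q}R_n(q)$ is
relatively compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=1-\frac1n$ and $Gz=\frac1na+\lambda Tz$. Starting from $z_0=z$, let
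$z_{i+1}$ be a point of $Gz_i$ nearest to $z_i$. Then
$\|z_{i+1}-z_i\|\le\lambda\|z_i-z_{i-1}\|$, so $(z_i)$ converges to a point
$z'\in R_n(a)$ with $\|z'-z\|\le n\dist(z,Gz)$. We always have
$\dist(z,Gz)\le\frac1n\|z-a\|+d(z)$, and $\dist(z,Gz)\le\frac1n\|a-b\|$ if
$z\in R_n(b)$. This proves (1) and (2). Statement (3) is immediate.

Suppose that $R_n(Q)$ is covered by finitely many closed balls of radius $r>0$
with centers $c_i\in C$. Then each point of $R_n(Q)$ is within $\lambda r$ of the
compact set $\frac1nQ+\lambda\bigcup_iTc_i\subset C$. Hence $R_n(Q)$ is covered
by finitely many balls of radius $\frac{1+\lambda}{2}r$ with centers in $C$.
Iteration gives (4).
\end{proof}

For $a\in C$, define
\[
\rho(a)=\sup_{\delta>0}\ \inf\{\|z-a\|: z\in C,\ d(z)\le\delta\}.
\]
Thus $\liminf_i\|z_i-a\|\ge\rho(a)$ whenever $d(z_i)\to0$. A familiar
completeness argument, of the kind behind Ekeland's principle, provides the only
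normalization that we need.

\begin{lemma}\label{L:norm}
Assume that $T$ has no fixed point, and let $0<\eps<1$. After a translation and a
dilation, we may assume that $0\in C$ and that
\begin{enumerate}
\item there are points $y_n\in C$ with $\|y_n\|\le1+\frac1n$ and
$d(y_n)\le D/n$;
\item $\rho(a)\ge1-\eps$ for all $a\in C$ with $\|a\|\le9$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho$ is finite by Lemma \ref{L:res}. It is $1$-Lipschitz, and it
is strictly positive because $d$ is continuous and strictly positive. There is a
point $x\in C$ such that $\rho(a)\ge(1-\eps)\rho(x)$ whenever
$\|a-x\|\le9\rho(x)$. Otherwise we could choose points $x_i$ with
$\|x_{i+1}-x_i\|\le9\rho(x_i)$ and $\rho(x_{i+1})<(1-\eps)\rho(x_i)$, and they
would converge to a zero of $\rho$. Translate $x$ to $0$ and dilate so that
$\rho(0)=1$.
\end{proof}

The following lemma contains the main construction. A \emph{tuple} from a set
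$M\subset\N$ will mean a finite, strictly decreasing sequence of elements of $M$.

\begin{lemma}\label{L:main}
Assume that $X$ fails the set-valued fixed point property, and let $N\in\N$.
There are $t>0$, an integer $k\ge N$, an infinite set $M\subset\N$, and elements
$z_\bn\in X$ and $z_\bn^*\in B_{X^*}$, indexed by the tuples of length $k+1$ from
$M$, such that the following hold for all such tuples $\bn,\bm$ and all
$0\le p\le k$.
\begin{enumerate}
\item If $\bn$ and $\bm$ agree outside their last $p$ entries, then
$\|z_\bn-z_\bm\|\le18pt$.
\item $z_\bn^*(z_\bn-z_\bm)\ge-\frac1{64}t$.
\item If the last $p$ entries of $\bm$ are smaller than every entry of $\bn$,
then
\[
z_\bn^*(z_\bn-z_\bm)\ge\tfrac3{16}pt-\tfrac1{64}t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T:C\to K(C)$ without a fixed point, normalized as in Lemma \ref{L:norm}
with $\eps=\frac18$. Let $L=74N$ and $t=1/L$. Choose an infinite set
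$M\subset\N$ such that $nD/n'\le t$ whenever $n<n'$ belong to $M$.

We define $z_\bn\in C$ for the tuples $\bn=(n_0,\dots,n_j)$ from $M$ with
$j\le L$. Put $z_{(n_0)}=y_{n_0}$. If $z_\bn$ has been defined and $n\in M$ is
smaller than $n_j$, use Lemma \ref{L:res}(1) to choose
\[
z_{(\bn,n)}\in R_n\bigl((1-t)z_\bn\bigr)\quad\text{with}\quad
\|z_{(\bn,n)}-z_\bn\|\le t\|z_\bn\|+n\,d(z_\bn).
\]
At every stage $d(z_\bn)\le D/n_j$, so the right side is at most
$t(1+\|z_\bn\|)$. Therefore $1+\|z_\bn\|\le3(1+t)^L<9$ for all of our tuples, and
\begin{equation}\label{E:step}
\|z_\bn\|\le8,\qquad \|z_{(\bn,n)}-z_\bn\|\le9t.
\end{equation}
This gives statement (1), whichever $k\le L$ is chosen.

Define an increasing sequence of convex subsets of $C$ by $Q_1=\{0\}$ and
\[
Q_{m+1}=\overline{\operatorname{conv}}\Bigl(Q_m\cup\bigcup_{n\le m}R_n(Q_m)\Bigr).
\]
These sets are compact by Lemma \ref{L:res}(4). Since $(1-t)Q_m\subset Q_m$,
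Lemma \ref{L:res}(2) yields
\begin{equation}\label{E:contract}
\dist(z_{(\bn,n)},Q_{m+1})\le(1-t)\dist(z_\bn,Q_m)\qquad\text{if } n\le m.
\end{equation}

By Ramsey's theorem and diagonalization, we may pass to an infinite subset of
$M$ so that, for all $j\le L$ and all $m$, the limit
\[
r_{j,m}=\lim_{n_j\to\infty}\dist(z_{(n_0,\dots,n_j)},Q_m)
\]
exists, uniformly in the entries $n_0>\dots>n_{j-1}$ from $M$ that exceed $n_j$.
As $m\to\infty$, the numbers $r_{j,m}$ decrease to a limit $r_j$. We claim that
\begin{equation}\label{E:radii}
\tfrac78\le r_j\le1+9jt.
\end{equation}
The upper bound follows from \eqref{E:step}, because $0\in Q_m$. For the lower
bound, suppose that $r_{j,m}<1$. Along a suitable sequence of tuples with
$n_j\to\infty$, nearest points to $z_\bn$ in $Q_m$ converge to some $a\in C$.
Then $\|a\|\le9$, $d(z_\bn)\to0$, and $\|z_\bn-a\|\to r_{j,m}$. Hence
$r_{j,m}\ge\rho(a)\ge\frac78$.

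The numbers $r_j$ may vary with $j$. To deal with this, we select an index as in
the rising sun lemma: let $k\in\{0,\dots,L\}$ maximize $r_k+kt/4$. By
\eqref{E:radii},
\[
1+\tfrac{37}{4}kt\ge r_k+\tfrac14kt\ge r_L+\tfrac14\ge\tfrac98,
\]
so $k\ge L/74=N$. If $0\le p\le k$, then $r_{k-p}\le r_k+pt/4$ by maximality.
Also $(1-t)^p\le1-pt/2$, since $pt\le1$. Consequently
\begin{equation}\label{E:drop}
(1-t)^pr_{k-p}\le r_{k-p}-\tfrac7{16}pt\le r_k-\tfrac3{16}pt.
\end{equation}

Let $\eta=t/192$, and fix $m_0$ with $r_{j,m_0}\le r_j+\eta$ for all $j\le L$.
Choose $m_1<m_2<\cdots$ in $M$, with $m_1>m_0$, so that the tuples from $M$
satisfy
\begin{align}
\dist(z_{(n_0,\dots,n_j)},Q_{m_0})&\le r_j+2\eta
 &&\text{if } j\le L \text{ and } n_j\ge m_1,\label{E:upper}\\
\dist(z_{(n_0,\dots,n_k)},Q_{m_i+L})&\ge r_k-\eta
 &&\text{if } i\ge0 \text{ and } n_k\ge m_{i+1}.\label{E:lower}
\end{align}
Replace $M$ by $\{m_1,m_2,\dots\}$. Let $\bn$ be a tuple of length $k+1$ with
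last entry $m_{i+1}$. By \eqref{E:lower} and the Hahn-Banach theorem, there is
$z_\bn^*\in B_{X^*}$ such that $z_\bn^*(z_\bn-q)\ge r_k-\eta$ for all
$q\in Q_{m_i+L}$. Thus, for every tuple $\bm$ of length $k+1$,
\begin{equation}\label{E:functional}
z_\bn^*(z_\bn-z_\bm)\ge r_k-\eta-\dist(z_\bm,Q_{m_i+L}).
\end{equation}
Together with \eqref{E:upper}, this proves statement (2).

In the situation of statement (3), the last $p$ entries of $\bm$ are at most
$m_i$. Let $\bm'$ be the tuple obtained by deleting them. Applying
\eqref{E:contract} $p$ times, and then \eqref{E:upper} and \eqref{E:drop}, we get
\[
\begin{aligned}
\dist(z_\bm,Q_{m_i+L})&\le(1-t)^p\dist(z_{\bm'},Q_{m_i})\\
&\le(1-t)^pr_{k-p}+2\eta\le r_k-\tfrac3{16}pt+2\eta.
\end{aligned}
\]
Statement (3) now follows from \eqref{E:functional}.
\end{proof}

A \emph{$\delta$-tree of height $h$} is a family $(g_\sigma)$, indexed by the
strings of zeros and ones of length at most $h$, such that
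$g_\sigma=\frac12(g_{\sigma0}+g_{\sigma1})$ and
$\|g_{\sigma1}-g_{\sigma0}\|\ge\delta$ whenever $\sigma$ has length less than
$h$. We use two theorems of James \cite{J1, J2}. A Banach space is
superreflexive if and only if its dual is. Moreover, for each $\delta>0$, the
heights of the $\delta$-trees in the unit ball of a superreflexive space are
bounded.

\begin{theorem}\label{T:super}
Let $C$ be a nonempty, closed, bounded, convex subset of a superreflexive Banach
space. Then every nonexpansive mapping $T:C\to K(C)$ has a fixed point.
\end{theorem}

\begin{proof}
Assume that $X$ fails the set-valued fixed point property. We show that $B_{X^*}$
contains a $\frac1{144}$-tree of any given height $h$.

Put $p_i=1200^{h-1-i}$ for $0\le i<h$ and $p_h=0$, and apply Lemma \ref{L:main}
with $N=p_0$. List the strings of length at most $h$ so that each string precedes
its proper extensions and, for each $\sigma$, the strings beginning with
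$\sigma1$ precede those beginning with $\sigma0$. Choose finite sets
$M_\sigma\subset M$, each lying entirely below all the sets listed before it. The
set for the empty string is to have $k+1-p_0$ elements, and the set for a string
of length $i\ge1$ is to have $p_{i-1}-p_i$ elements.

For a string $\omega$ of length $h$, the union of the sets $M_\sigma$ over the
initial segments $\sigma$ of $\omega$ forms a tuple of length $k+1$. Write
$z_\omega$ and $z_\omega^*$ for the corresponding elements. If two such strings
have a common initial segment of length $i$, their tuples agree outside the last
$p_i$ entries. Let $g_\sigma$ be the average of the functionals $z_\omega^*$ over
the strings $\omega$ of length $h$ that begin with $\sigma$. Then
$g_\sigma\in B_{X^*}$, and $g_\sigma=\frac12(g_{\sigma0}+g_{\sigma1})$ when
$\sigma$ has length less than $h$.

Let $\sigma$ have length $i<h$. Fix strings $\alpha$ and $\beta$ of length $h$
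beginning with $\sigma1$ and $\sigma0$ respectively, and put
$v=z_\alpha-z_\beta$. Then $\|v\|\le18p_it$. If $\omega$ begins with $\sigma1$,
the last $p_i$ entries of the tuple of $\beta$ lie below the whole tuple of
$\omega$. Statements (3) and (1) of Lemma \ref{L:main} give
\[
z_\omega^*(v)\ge z_\omega^*(z_\omega-z_\beta)-\|z_\omega-z_\alpha\|
\ge\tfrac3{16}p_it-\tfrac1{64}t-18p_{i+1}t.
\]
If $\omega$ begins with $\sigma0$, statements (2) and (1) give
\[
z_\omega^*(v)\le z_\omega^*(z_\alpha-z_\omega)+\|z_\omega-z_\beta\|
\le\tfrac1{64}t+18p_{i+1}t.
\]
We average these inequalities and use $p_i\ge1$ and $p_{i+1}\le p_i/1200$ to
obtain
\[
(g_{\sigma1}-g_{\sigma0})(v)\ge
\bigl(\tfrac3{16}-\tfrac1{32}-\tfrac3{100}\bigr)p_it\ge\tfrac18p_it.
\]
Hence $\|g_{\sigma1}-g_{\sigma0}\|\ge\frac1{144}$. Since $h$ was arbitrary, $X$
is not superreflexive.
\end{proof}

In particular, uniformly nonsquare spaces, $E$-convex spaces, and all spaces
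isomorphic to $L^p$ for some $1<p<\infty$ have the set-valued fixed point
property. Van Dulst and Pach \cite{vDP} showed that $X$ is superreflexive if
every space finitely representable in $X$ has the single-valued fixed point
property. Since superreflexivity is preserved by finite representability, we
obtain a characterization.

\begin{corollary}
A Banach space $X$ is superreflexive if and only if every Banach space finitely
representable in $X$ has the set-valued fixed point property.
\end{corollary}

We turn to the second dual condition studied in \cite{DRT}. The space $X^*$ has
the weak$^*$ uniform Kadec-Klee property if to each $\eps>0$ there corresponds a
$\delta>0$ such that the limit of any weak$^*$ convergent sequence in $B_{X^*}$
with mutual distances at least $\eps$ has norm less than $1-\delta$. Under this
hypothesis a single resolvent suffices.

\begin{theorem}\label{T:ukk}
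If $B_{X^*}$ is weak$^*$ sequentially compact and $X^*$ has the weak$^*$ uniform
Kadec-Klee property, then $X$ has the weak set-valued fixed point property.
\end{theorem}

\begin{proof}
Let $\delta\in(0,1)$ correspond to the separation $\frac1{12}$, and put
$t=\delta/4$. Suppose that $C$ is weakly compact and convex and that the
nonexpansive mapping $T:C\to K(C)$ has no fixed point. Apply Lemma \ref{L:norm}
with $\eps=t/3$. Along a subsequence, $(y_m)$ converges weakly to a point
$y\in C$ with $\|y\|\le1$. Since $\rho(y)\ge1-t/3$, we can fix $n$ so that
$\|z-y\|\ge1-t/2$ whenever $d(z)\le D/n$.

By Lemma \ref{L:res}, there are $z_m\in R_n(ty_m)$ and $c_m\in R_n(0)$ with
\[
\|z_m-y_m\|\le(1-t)\|y_m\|+n\,d(y_m),\qquad \|z_m-c_m\|\le t\|y_m\|.
\]
Passing to a further subsequence, assume that $(z_m)$ converges weakly to $z$
and, by Lemma \ref{L:res}(4), that $(c_m)$ converges in norm to $c$. Then
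$\|z-y\|\le1-t$ and $\|z-c\|\le t$. We may therefore assume that
$\|z_m-z\|\le3t$ for all $m$.

Choose $z_m^*\in B_{X^*}$ with $z_m^*(z_m-y)=\|z_m-y\|\ge1-t/2$. It follows that
\[
z_m^*(z_m-z)\ge t/2\qquad\text{and}\qquad z_m^*(z-y)\ge1-4t.
\]
After one more passage to a subsequence, $(z_m^*)$ converges weak$^*$ to some
$z^*$ and, since $(z_m-z)$ is weakly null, $z_l^*(z_m-z)\le t/4$ for $l<m$.
Evaluating at $z_m-z$ shows that $\|z_m^*-z_l^*\|\ge\frac1{12}$. But
$\|z^*\|\ge z^*(z-y)\ge1-\delta$, contrary to the choice of $\delta$.
\end{proof}

The examples given in \cite{DRT} therefore have the weak set-valued fixed point
property. They include $c_0$ and its quotients, the predual $C(\mathbb T)/A_0$ of
$H^1$, and the space of compact operators on $\ell^2$.

The remainder of the article shows that single-valued theorems cannot always be
carried over in this way. We shall use the theorem of Lin \cite{Lin} that a
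Banach space with an unconditional basis of constant less than $(\sqrt{33}-3)/2$
has the weak fixed point property for single-valued mappings. Our space combines
the norms of the stopping time space (see \cite{BO}) and of dyadic $H^1$.

Let $\D$ be the family of dyadic intervals $I=[a_I,b_I)\subset[0,1)$ with
$|I|\le\frac12$. Note that $\sum_{I\in\D}|I|^2=1$. Let $\Gamma$ be a disjoint
union of finite sets $\Gamma_I$, $I\in\D$, where $\Gamma_I$ has $3|I|^{-2}$
elements. For a function $x$ on $\Gamma$ and $A\subset\Gamma$, write
$x(A)=\sum_{\gamma\in A}x(\gamma)$. We need three kinds of subsets of $\Gamma$.
A \emph{block over $I$} is a subset of $\Gamma_I$ with exactly $|I|^{-1}$
elements. A set is \emph{flat} if it is contained in a union of blocks, one over
each member of a family of pairwise disjoint intervals. A set is \emph{thin} if
it has at most one element in each $\Gamma_I$.

Fix $0<\theta\le\frac14$. For finitely supported $x$, put
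\[
N_1(x)=\sup_{A\text{ flat}}|x|(A),\qquad N_2(x)=\sup_{B\text{ thin}}|x|(B),
\]
\[
N_3(x)=\int_0^1\Bigl(\sum_{I\ni s}\frac{|x|(\Gamma_I)^2}{|I|^2}\Bigr)^{1/2}ds,
\qquad N_4(x)=\sup|x(A)+\theta x(B)|,
\]
where the last supremum is over all disjoint sets $A$ and $B$ with $A$ flat and
$B$ thin. Let $X_\theta$ be the completion under the norm
\[
\|x\|=\max\{N_1(x),\,N_2(x),\,\tfrac12N_3(x),\,N_4(x)\}.
\]
Observe that $\|x\|\le|x|(\Gamma)$.

The norms $N_1,N_2,N_3$ do not depend on signs, and $N_4\le N_1+\theta N_2$. The
unit vectors thus form an unconditional basis with constant at most $1+\theta$.
Since $N_1\le N_3$, the norm is equivalent to $N_2+N_3$. The monotone and
dominated convergence theorems then show that the basis is boundedly complete.
Hence $X_\theta$ is isomorphic to a separable dual space and has the
Radon-Nikod\'ym property.

Let $w(\gamma)=|I|^2$ for $\gamma\in\Gamma_I$, and write $w_A=w1_A$. Define
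\[
C=\{x:\ 0\le x\le w,\ \ x(\Gamma)\le2,\ \ x(\Gamma_I)\le2|I|\text{ for all }
I\in\D\}.
\]
To see that $C$ is a weakly compact subset of $X_\theta$, consider the space $Z$
normed by
\[
\|x\|_Z^2=\sum_{I\in\D}\Bigl(\frac{|x|(\Gamma_I)^2}{|I|}
+\frac{\max_{\Gamma_I}|x|^2}{|I|^2}\Bigr).
\]
It is an $\ell^2$-sum of finite-dimensional spaces, so it is reflexive. The
Cauchy-Schwarz inequality gives $N_2,N_3\le\|\cdot\|_Z$, so $Z$ embeds
continuously into $X_\theta$. Finally, $C$ is a closed convex subset of $Z$ on
which $\|x\|_Z^2\le5$.

The mapping will come from a strategy in a pursuit game. A \emph{path} is a
$1$-Lipschitz map $t\mapsto x_t$ from $[0,\infty)$ into $C$ with $x_0=0$. To each
path we shall assign a \emph{response}, a $1$-Lipschitz map $t\mapsto u_t$ into
$C$ whose value at time $t$ depends only on the path up to time $t$. During each
unit of time, the response fills new blocks over a partition of $[0,1)$ and
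empties old ones. The more closely the path follows, the finer the partition will
be. One element is retained at each interval, and this prevents the path from
ever catching up completely.

Fix a path. \emph{Round $n$} occupies the times $n+s$ with $0\le s\le1$. At its
start we are given:
\begin{itemize}
\item a set $B_n$ with exactly one element in each $\Gamma_I$, for which
\[
e_n=\theta\,(w-x_n)(B_n)>0;
\]
\item a finite partition $\PP_{n-1}\subset\D$ of $[0,1)$, and a block $A_J'$ over
each $J\in\PP_{n-1}$, disjoint from $B_n$.
\end{itemize}
For $n=0$ we use a fixed set $B_0$ and take $\PP_{-1}$ to be empty. Then
$e_0=\theta$.

In round $n$, a partition $\PP_n$ and blocks $A_I$ over its members are chosen
from left to right. The interval $I$ and the block $A_I$ are chosen at time
$n+a_I$. If $a$ is a point of the partition and $a\le s\le1$, put
\[
A(a,s)=\bigcup_{a\le a_I<s}A_I,\qquad
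g(a,s)=\sum_{a\le a_I<s}(x_{n+s}-x_{n+a_I})(A_I),
\]
where $I$ runs over $\PP_n$. Define the \emph{lag} by
\[
\ell_n(s)=e_n+s-g(0,s).
\]
If $a\le a_I$ and $s$ moves in $[a_I,b_I]$, the increments of $g(a,s)$ are those
of $x_{n+s}(A(a,b_I))$. Since $A(a,b_I)$ is flat, $g(a,\cdot)$ is $1$-Lipschitz.
Thus $\ell_n$ is nondecreasing and $2$-Lipschitz, and $0<e_n\le\ell_n\le3$.

Suppose that $[0,a)$ has been partitioned and $a<1$. The next interval $I$ is the
longest member of $\D$ with left endpoint $a$ and $|I|\le\ell_n(a)/10$. The
lengths chosen in this way never decrease, so the process reaches $1$ in finitely
many steps. Outside $B_n$ and the old blocks $A_J'$, the set $\Gamma_I$ contains
$2|I|^{-1}$ pairwise disjoint blocks. As $x_{n+a}(\Gamma_I)\le2|I|$, we can
choose $A_I$ among them with
\[
x_{n+a}(A_I)\le|I|^2.
\]
Here and below, all choices are made according to fixed orderings of the finite
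sets involved. The response in round $n$ is
\begin{equation}\label{E:response}
u_{n+s}=w_{B_n}+\sum_{J\in\PP_{n-1}}\frac{|J\cap[s,1]|}{|J|}\,w_{A_J'}
+\sum_{I\in\PP_n}\frac{|I\cap[0,s]|}{|I|}\,w_{A_I}.
\end{equation}

At time $n+1$, for each $I\in\PP_n$, we select an element of
$A_I\cup(B_n\cap\Gamma_I)$ at which $x_{n+1}$ is least. It becomes the element of
$B_{n+1}$ in $\Gamma_I$, and the other $|I|^{-1}$ elements form the block $A_I'$.
For $I\notin\PP_n$, the element of $B_n$ in $\Gamma_I$ is kept. With these
choices, the formulas for $u_{n+1}$ from the two rounds agree. Statement (4) of
the next lemma shows that $e_{n+1}>0$, so the construction continues.

\begin{lemma}\label{L:game}
Let $c=\theta/480$. For every path, every $n\ge0$, and every $s\in[0,1]$:
\begin{enumerate}
\item The response lies in $C$ and is $1$-Lipschitz on $[n,n+1]$.
\item $10|I|\le\ell_n(a_I)\le\ell_n(b_I)\le24|I|$ for each $I\in\PP_n$.
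\item $\|u_{n+s}-x_{n+s}\|\ge\ell_n(s)/4$.
\item $e_{n+1}\ge c\,\ell_n(1)^2$.
\item If $0<\eps\le1$ and $\ell_n(s)\le c\eps^2$, then there is a flat set
$F\subset\bigcup_{|I|\le\eps}\Gamma_I$ with $x_{n+s}(F)\ge1-4\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets in \eqref{E:response} are pairwise disjoint. We have $w(B_n)=1$, and
$w(A)=|I|$ for a block $A$ over $I$. If an interval belongs to both partitions,
its two coefficients add up to $1$. Hence $u_{n+s}\in C$.

Apart from finitely many values of $s$, the derivative of the response is
\[
v=|I|1_{A_I}-|J|1_{A_J'},
\]
where $I\in\PP_n$ and $J\in\PP_{n-1}$ both contain $s$. (The second term is
absent if $n=0$.) A flat set cannot meet both $\Gamma_I$ and $\Gamma_J$ unless
$I=J$, and then it has at most $|I|^{-1}$ elements there. So $N_1(v)\le1$. Also
$N_2(v)\le|I|+|J|\le1$ and $N_3(v)\le|v|(\Gamma)\le2$. The positive and negative
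parts of $v$ each have sum at most $1$, so $N_4(v)\le1$. This proves (1).

In (2), only the last inequality needs proof, and it is clear if $|I|=\frac12$.
Otherwise, the left endpoint $a$ of the dyadic parent of $I$ is a point of the
partition at which that parent was not chosen. Thus $\ell_n(a)<20|I|$ and
$\ell_n(b_I)\le\ell_n(a)+4|I|\le24|I|$.

We next record three estimates. Let $a\le s$ be a point of the partition. If $G$
is disjoint from $A(a,s)$ and $G\cup A(a,s)$ is flat, then
\begin{equation}\label{E:budget1}
g(a,s)+|(x_{n+s}-x_{n+a})(G)|\le s-a.
\end{equation}
Indeed, divide $[a,s]$ at the points of the partition, use $N_1\le\|\cdot\|$ for
the increment of the path over each piece, and add. The same argument with $N_4$
gives
\begin{equation}\label{E:budget2}
g(0,s)+\theta(x_{n+s}-x_n)(B_n)\le s.
\end{equation}
Finally, the choice of the intervals and blocks gives
\begin{equation}\label{E:fresh}
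0\le x_{n+s}(A(a,s))-g(a,s)\le\sum_{a\le a_I<s}|I|^2\le\ell_n(s)/10.
\end{equation}

Since $u_{n+s}(A(0,s))=s$, estimates \eqref{E:fresh} and \eqref{E:budget2} yield
\begin{align}
(u_{n+s}-x_{n+s})(A(0,s))&\ge\tfrac9{10}\ell_n(s)-e_n,\notag\\
\theta(u_{n+s}-x_{n+s})(B_n)&\ge2e_n-\ell_n(s).\label{E:reserve}
\end{align}
Both left sides are at most $\|u_{n+s}-x_{n+s}\|$. Adding twice the first
inequality to the second gives $3\|u_{n+s}-x_{n+s}\|\ge\frac45\ell_n(s)$, and
(3) follows.

For (4), write $\ell=\ell_n(1)$ and, for $I\in\PP_n$, let
$\Delta_I=(w-x_{n+1})(A_I)\ge0$. The choice of $B_{n+1}$ ensures that
\begin{equation}\label{E:carry}
e_{n+1}\ge\theta(w-x_{n+1})(B_n)\qquad\text{and}\qquad
e_{n+1}\ge\theta\sum_{I\in\PP_n}|I|\,\Delta_I.
\end{equation}
If $e_n\ge\frac58\ell$, the first of these inequalities and \eqref{E:reserve}
give $e_{n+1}\ge\ell/4\ge c\ell^2$.

Otherwise, let $a<1$ be the largest point of the partition with
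$\ell_n(a)\le\frac58\ell$. By (2), every $I\in\PP_n$ with $a_I\ge a$ has
$|I|\ge\ell/40$. Applying \eqref{E:budget1} with $G=A(0,a)$, we find
\[
\begin{aligned}
\tfrac38\ell\le\ell-\ell_n(a)&=1-a-g(a,1)-(x_{n+1}-x_{n+a})(G)\\
&\le2\bigl(1-a-g(a,1)\bigr).
\end{aligned}
\]
By \eqref{E:fresh}, it follows that
\[
\sum_{a_I\ge a}\Delta_I=1-a-x_{n+1}(A(a,1))
\ge\tfrac3{16}\ell-\tfrac1{10}\ell\ge\tfrac1{12}\ell.
\]
The second inequality in \eqref{E:carry} now gives
$e_{n+1}\ge\theta\ell^2/480$, proving (4).

In (5), we have $e_n\le c\eps^2<\theta$, so $n\ge1$. Statement (4) shows that
$\ell_{n-1}(1)\le\eps$, and clearly $\ell_n(s)\le\eps$. By (2), all members of
$\PP_{n-1}$, and all $I\in\PP_n$ with $a_I<s$, have length at most $\eps/10$.
Consider the intervals $J\in\PP_{n-1}$ that are disjoint from all these $I$.
Their total length is at least $1-s-\eps$. Let $G$ be the union of the blocks
that were filled over them in round $n-1$. Then $F=G\cup A(0,s)$ is flat.

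By \eqref{E:fresh} for round $n-1$, the sum of the nonnegative function $w-x_n$
over all the blocks filled in that round is at most $\ell_{n-1}(1)\le\eps$. Hence
$x_n(G)\ge1-s-2\eps$. In round $n$ we have $s-g(0,s)\le\eps$, so
\eqref{E:budget1} and \eqref{E:fresh} give
\[
x_{n+s}(G)\ge1-s-3\eps\qquad\text{and}\qquad x_{n+s}(A(0,s))\ge s-\eps.
\]
Adding these proves (5).
\end{proof}

\begin{theorem}\label{T:example}
For each $0<\theta\le\frac14$, the space $X_\theta$ has a boundedly complete
$(1+\theta)$-unconditional basis and has the weak fixed point property for
single-valued nonexpansive mappings. However, there are a nonempty, weakly
compact, convex set $C\subset X_\theta$ and a nonexpansive mapping $T:C\to K(C)$
without a fixed point.
\end{theorem}

\begin{proof}
The properties of the basis were noted above, and Lin's theorem applies because
$\frac54<(\sqrt{33}-3)/2$.

Let $C$ be the set already defined. For $x\in C$, let $Tx$ be the closure of the
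set of all values $u_\tau$, taken over all paths and all times $\tau$ with
$x_\tau=x$. This is a nonempty subset of $C$. A path with $x_\tau=x$ can be
altered after time $\tau$ so that it runs along a segment to any given $y\in C$,
arriving at time $\tau+\|x-y\|$. This does not change $u_\tau$, and the new
response is $1$-Lipschitz. Hence $\dist(u_\tau,Ty)\le\|x-y\|$. By symmetry,
$H(Tx,Ty)\le\|x-y\|$.

It remains to show that $x\notin Tx$ and that $Tx$ is compact. Let $P_\eps$
denote restriction to $\bigcup_{|I|\le\eps}\Gamma_I$. Fix $x\in C$ and
$0<\eta<\frac15$, and choose $0<\eps\le\eta$ with $N_1(P_\eps x)<\eta$. Consider
any path with $x_\tau=x$. If $\tau-1+5\eta\le n+s\le\tau$, then
\[
N_1(P_\eps x_{n+s})<\eta+(1-5\eta)\le1-4\eps.
\]
Lemma \ref{L:game}(5) therefore shows that
\begin{equation}\label{E:lag}
\ell_n(s)>c\eps^2\qquad\text{whenever}\qquad\tau-1+5\eta\le n+s\le\tau.
\end{equation}
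Taking $n+s=\tau$ and using Lemma \ref{L:game}(3), we get
$\|u_\tau-x\|\ge c\eps^2/4$. This bound depends neither on the path nor on
$\tau$, so $x\notin Tx$.

Put $\delta=c\eps^2/24$. We estimate $P_\delta u_\tau$ from \eqref{E:response}.
The first term contributes a total mass of at most
$\sum_{|I|\le\delta}|I|^2\le2\delta$. Every other contribution has mass at most
$|I|$ and comes from an interval $I\in\PP_m$, for some $m$, with
\[
|I|\le\delta,\qquad m+a_I<\tau,\qquad m+b_I>\tau-1.
\]
By Lemma \ref{L:game}(2), such an interval satisfies $\ell_m(a_I)\le c\eps^2$.
So \eqref{E:lag} forces $m+a_I<\tau-1+5\eta$. The corresponding time intervals
$m+I$ are thus contained in $[\tau-1-\delta,\ \tau-1+5\eta+\delta]$, and they are
pairwise disjoint. Hence
\[
\|P_\delta u_\tau\|\le(P_\delta u_\tau)(\Gamma)\le5\eta+4\delta\le9\eta.
\]
The bounded set $Tx$ therefore lies within $9\eta$ of the finite-dimensional
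space $\ker P_\delta$. Since $\eta$ was arbitrary and $Tx$ is closed, $Tx$ is
compact.
\end{proof}

The space $X_\theta$ is not reflexive, since the unit vectors indexed by an
infinite thin set span a copy of $\ell^1$. Also, the construction does not
provide convex values. Thus our results leave open whether every reflexive space
has the set-valued fixed point property, and whether Reich's question has a
positive answer for compact convex values. Nor do they decide whether weak normal
structure is sufficient in general. For an account of that problem, see
\cite{DG2}.

\end{document}
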